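\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\mal}{\mathcal A_L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\begin{abstract}
Start the zero-temperature heat bath dynamics of the Ising model on $(\Z/L)^2$ from a droplet of ``$-$'' spins bounded by a smooth Jordan curve. Lacoin, Simenhaus and Toninelli proved that, on the time scale $L^2$, the droplet follows an anisotropic curve-shortening flow until it shrinks to a point. We give a short proof of this theorem, including the construction of the flow.

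The proof uses neither the convex case nor the hydrodynamic limit of the zero-range process that governs the interface where its tangent is parallel to an axis. It rests on a first-contact argument and two martingale computations. The flow is constructed from one chord-arc inequality, in the manner of Huisken and of Andrews and Bryan.
\end{abstract}

\title{A short proof that Ising droplets follow curve shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When the order parameter is not conserved, a droplet of one phase surrounded by another is expected to shrink with a normal velocity proportional to its curvature \cite{Lifshitz}. For the nearest-neighbor Ising model on the square lattice at zero temperature, Spohn \cite{Spohn} identified the equation, which is \eqref{eq:flow} below. His derivation involves two particle systems. At a \emph{pole}, meaning a point where the tangent is horizontal or vertical, the interface behaves like a zero-range process with two species. Elsewhere it behaves like the symmetric exclusion process.

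After partial results in \cite{CSS,FSS,CL,CMST}, Lacoin, Simenhaus and Toninelli proved Spohn's prediction, first for convex droplets \cite{LST1} and then for general smooth ones \cite{LST2}. The first paper establishes a scaling limit for each of the two particle systems and glues them together. The second compares a general droplet locally with convex ones, over many short time steps. It also has to construct the limit flow, because the anisotropy is only Lipschitz and the results of \cite{Oaks,CZ} do not apply. This is done by adapting Grayson's analysis of singularities \cite{Grayson}. We know of no other proof.

The purpose of this paper is to prove both theorems of \cite{LST2} by a shorter route. No result of \cite{LST1,LST2} is used, and no version of Grayson's theorem. Beyond textbook material, we quote only short-time existence for smooth curve flows and the Schauder estimate. There are two simplifications.

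The first is that \emph{no scaling limit is needed at the poles}. We consider the deterministic space-time region in which all spins are ``$-$'' with high probability, and test its boundary with smooth moving domains. A contact away from the poles is controlled by the heat equation. A contact at a pole can be perturbed into one that is either away from the poles or in the middle of a flat side. It is then enough to know that a flat side starts with zero speed, and this follows from a one-line generator computation.

The second is that the curvature of the flow is bounded directly, by a maximum principle that compares chords with arcs. The same inequality keeps the curve embedded and shows that it shrinks to a point. Inflection points play no role, so the assumption of \cite{LST2} that there are finitely many of them can be dropped.

Several ideas are borrowed. Testing a monotone approximation against smooth barriers is the method of Barles and Souganidis \cite{BS1,BS2}; see \cite{KS} for viscosity methods in long-range Ising dynamics. The use of flat test functions in exceptional directions comes from the theory of singular geometric equations \cite{OS,GSS}. The description of a monotone interface by the exclusion process is classical \cite{Spohn,LST1}, as is its use to bound extinction times \cite{FSS}. Our estimate for flat sides is a weighted variant of the area computations for modified dynamics in \cite{CSS,CMST}, with an eigenfunction of the discrete Laplacian as weight, as in \cite{Wilson}. The chord-arc method is due to Huisken \cite{Huisken}, and Andrews and Bryan \cite{AB} showed how to extract a curvature bound from it in the isotropic case. Andrews, Chen and Luo \cite{ACL} recently combined it with regularization for isotropic flows by powers of the curvature. What is added here is the treatment of the poles of the Ising interface, and a chord-arc profile that absorbs the error caused by the anisotropy.

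\section{Model and results}

Each site $z\in(\Z/L)^2$ carries a spin $\sigma_z=\pm1$. At rate one, the spin is replaced by the majority value among its four neighbors, and ties are decided by a fair coin. Let $\cD\subset[-1,1]^2$ be the compact set enclosed by a $C^\infty$ Jordan curve $\gamma(0)$. The initial condition is
\begin{equation}\label{eq:init}
\sigma_z(0)=-1\quad\text{if and only if}\quad z\in\cD .
\end{equation}
The droplet $\mal(t)$ is the union of the closed squares of side $1/L$ centered at the sites where $\sigma_z(t)=-1$.

The limit equation is
\begin{equation}\label{eq:flow}
\partial_t\gamma=a(\theta)\,k\,\bN,\qquad
a(\theta)=\frac1{2(|\cos\theta|+|\sin\theta|)^2},
\end{equation}
where $\theta$ is the tangent angle, $k$ the curvature and $\bN$ the inward normal. We understand it in the classical sense, as follows. A family of open sets $(U_t)$ is \emph{regular} near a space-time point if, near that point and in some orthonormal coordinates, $U_t=\{y<\phi(x,t)\}$ with $\phi,\phi_t,\phi_x,\phi_{xx}$ continuous. Its inward normal velocity and its curvature are then
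\[
V=-\frac{\phi_t}{(1+\phi_x^2)^{1/2}},\qquad
k=-\frac{\phi_{xx}}{(1+\phi_x^2)^{3/2}} .
\]
A \emph{solution} of \eqref{eq:flow} is a continuous family of Jordan curves whose interiors are regular near each boundary point and satisfy $V=a(\theta)k$. Note that $\int_0^{2\pi}a=2$, and set $T=\Area(\cD)/2$.

\begin{theorem}\label{th:flow}
Equation \eqref{eq:flow} has a unique solution $(\gamma(t))_{0\le t<T}$ starting from $\gamma(0)$. Moreover:
\begin{enumerate}
\item $\gamma(t)$ encloses area $2(T-t)$ and converges to a point $X$ as $t\to T$;
\item for each $t_*<T$, the curvature is uniformly continuous on the set $\{(z,t):z\in\gamma(t),\ t\le t_*\}$.
\end{enumerate}
\end{theorem}

Let $\cD_t$ be the compact set enclosed by $\gamma(t)$, with $\cD_t=\{X\}$ for $t\ge T$. For $\mathcal C\subset\R^2$, let $\mathcal C^{(\eta)}$ be the $\eta$-neighborhood of $\mathcal C$, and let $\mathcal C^{(-\eta)}$ be the complement of the $\eta$-neighborhood of $\R^2\setminus\mathcal C$. We write w.h.p.\ for ``with probability tending to one as $L\to\infty$''.

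\begin{theorem}\label{th:main}
Start the dynamics from \eqref{eq:init} and fix $\eta>0$. Then w.h.p.:
\begin{enumerate}
\item for all $t\ge0$,
\begin{equation}\label{eq:main}
\cD_t^{(-\eta)}\subset\mal(L^2t)\subset\cD_t^{(\eta)};
\end{equation}
\item $\mal(L^2t)=\emptyset$ for all $t\ge T+\eta$.
\end{enumerate}
\end{theorem}

\subsection{Generalizations and limitations}
The local results of Section \ref{sec:main} hold for arbitrary initial configurations, and the shape of $\cD$ enters only through the choice of barriers. On the other hand, the argument gives no rate of convergence. Also, Lemma \ref{lem:angle} uses numerical properties of $a$, so Section \ref{sec:flow} does not cover every Lipschitz anisotropy.

\section{Proof of Theorem \ref{th:flow}}\label{sec:flow}

Here we construct a solution with properties (1) and (2). Uniqueness will be a by-product of Section \ref{sec:proofmain}.

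\subsection{General facts on the regularized flow}

On $[0,\pi/2]$ we have $\sqrt{a(\theta)}=1/(2\cos(\theta-\pi/4))$. Let $b=b^\omega$ be the convolution of $\sqrt a$ with a smooth probability density supported in $[-\omega,\omega]$. Then $b^2\to a$ uniformly as $\omega\to0$. Like $\sqrt a$, the function $b$ is $\pi$-periodic and satisfies
\begin{equation}\label{eq:b}
\frac12\le b\le\frac1{\sqrt2},\qquad |b'|\le\frac1{\sqrt2},\qquad
\int_0^\pi b=2\log(1+\sqrt2)>1.76 .
\end{equation}
We use two standard results.

\smallskip\noindent
\emph{Short-time existence} (\cite{Angenent}, \cite[Ch.~1]{CZ}). Let $b$ be smooth, positive and $\pi$-periodic. For each smooth closed initial curve, the equation
\begin{equation}\label{eq:reg}
\partial_t\Gamma=b(\theta)^2k\,\bN
\end{equation}
has a smooth solution by immersed closed curves on a maximal time interval. If this interval is bounded, the curvature is unbounded on it.

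\smallskip\noindent
\emph{Schauder estimate} (\cite[Ch.~IV, \S10]{LSU}). Let $y$ be a smooth solution of $y_t=c(x,t)y_{xx}$ on $[-r,r]\times[t_1,t_2]$, with $c\ge1/8$, and let $t_1'\in(t_1,t_2)$. The parabolic H\"older norm of $y$ in $C^{5/2,5/4}([-r/2,r/2]\times[t_1',t_2])$ is bounded in terms of the two rectangles, $\sup|y|$ and $\|c\|_{C^{1/2,1/4}}$. One can take $t_1'=t_1$ if the bound may also depend on $\|y(\cdot,t_1)\|_{C^3}$.

\smallskip
Let $\Gamma^\omega(u,t)$, $t<T^\omega$, be the maximal solution of \eqref{eq:reg} starting from the arc-length parametrization of $\gamma(0)$. Write $\gamma^\omega(t)$ for the curve, $\cL^\omega(t)$ for its length, $s$ for arc length and $\bT$ for the unit tangent. The first variation formulas give
\begin{equation}\label{eq:var}
\partial_t(\mathrm ds)=-b^2k^2\dd s,\qquad
\frac{\mathrm d}{\mathrm dt}\Area=-\int_0^{2\pi}b^2\dd\theta\le-\frac\pi2 ,
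\end{equation}
the second as long as the curve is embedded. In particular $\cL^\omega$ decreases. The convex hull of $\gamma^\omega(t)$ also decreases, by the maximum principle for the components of $\partial_t\Gamma=b^2\partial_s^2\Gamma$ in every direction.

\subsection{The existence theorem}

For two points of $\gamma^\omega(t)$, let $d$ be their Euclidean distance and $\ell$ the length of the shorter arc joining them. The only estimate we need is the following.

\begin{proposition}\label{prop:chord}
For every $\delta>0$ there is $M=M(\delta,\gamma(0))$, independent of $\omega$, such that
\[
|k|\le M\quad\text{and}\quad d\ge\ell/M\quad\text{on }\gamma^\omega(t)
\]
whenever $t<T^\omega$ and $\cL^\omega(t)>2\delta$.
\end{proposition}

\begin{proof}[Proof of existence in Theorem \ref{th:flow}, given Proposition \ref{prop:chord}]
The proposition shows that $\gamma^\omega(t)$ is embedded for all $t<T^\omega$, so $T^\omega<\infty$ by \eqref{eq:var}. The curvature is therefore unbounded, which forces $\cL^\omega(t)\to0$ as $t\to T^\omega$. The enclosed area tends to zero too, and hence
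\[
T^\omega=\Area(\cD)\Big/\int_0^{2\pi}b^2\ \longrightarrow\ T\qquad(\omega\to0).
\]
While the length exceeds $2\delta$, its logarithmic derivative is at least $-M^2$. Consequently
\begin{equation}\label{eq:short}
\cL^\omega(t)\le4\delta\qquad\text{for }t\ge T^\omega-M^{-2}\log2 .
\end{equation}

Fix $t_*<T$. For small $\omega$ the enclosed area, and hence the length, is bounded below on $[0,t_*]$. So Proposition \ref{prop:chord} applies there with a single $M$, and all the bounds in this paragraph are uniform in $\omega$. We have $|\partial_t\Gamma^\omega|\le M$ and $e^{-M^2t_*}\le|\partial_u\Gamma^\omega|\le1$. Thus $\Gamma^\omega$ is Lipschitz in $t$ and bi-Lipschitz in $u$, and $\bT$ is Lipschitz in $u$. The tangent at $u$ is within $O(\eps)$ of the direction of the chord from $u$ to $u+\eps$, and that direction changes by $O(\eps)$ in time $\eps^2$. Hence $\bT$ is $1/2$-H\"older in $t$.

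Along a sequence $\omega\to0$, therefore, $\Gamma^\omega$ and its tangent converge uniformly on $[0,t_*]$ for every $t_*<T$. The limit is a continuous family of Jordan curves $\gamma(t)$. Fix a space-time point of this family, with tangent angle $\theta_0$, and take the $x$-axis along the tangent. By the preceding bounds, in a neighborhood independent of $\omega$ the curves $\gamma^\omega(t)$ are graphs of functions $y^\omega(x,t)$ with $|y^\omega_x|\le1$. These solve
\[
y^\omega_t=\frac{b(\theta_0+\arctan y^\omega_x)^2}{1+(y^\omega_x)^2}\;y^\omega_{xx}.
\]
The coefficient lies in $[1/8,1/2]$. By \eqref{eq:b}, it is Lipschitz in $x$ and $1/2$-H\"older in $t$, uniformly in $\omega$. The Schauder estimate shows that $y^\omega_t$ and $y^\omega_{xx}$ converge locally uniformly, including at $t=0$. So $\gamma$ solves \eqref{eq:flow}, and (2) holds by compactness.

The area formula and the monotonicity of the convex hulls pass to the limit. By \eqref{eq:short}, the diameter of $\gamma(t)$ tends to zero as $t\to T$. The hulls thus decrease to a point $X$, which proves (1).
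\end{proof}

\subsection{Proof of Proposition \ref{prop:chord}}

We follow the scheme of \cite{AB}. The new feature is that $b$ takes different values at the two ends of a chord. The resulting error is controlled by the next lemma, which is proved at the end of the section.

\begin{lemma}\label{lem:angle}
There is an absolute constant $m>0$ with the following property. For $\theta\in\R$ and $0<\alpha<\pi/2$, put $b_\pm=b(\theta\pm\alpha)$ and $J=\int_{\theta-\alpha}^{\theta+\alpha}b$. Then
\[
J^2\ge(b_+-b_-)^2\tan^2\alpha+(b_++b_-)^2\,\Psi(\alpha),
\qquad \Psi(\alpha):=\frac{\sin^2\alpha}{1+m\sin\alpha}.
\]
\end{lemma}

Observe that $\Psi$ is increasing on $[0,\pi/2]$.

\medskip\noindent
\emph{Step 1: the profile.}
Let $\beta:[0,\infty)\to[0,\pi/2)$ be the inverse of the increasing diffeomorphism
\[
\alpha\longmapsto\tan\alpha\,\Big(\frac{1+\sin\alpha}{\cos\alpha}\Big)^m ,
\]
whose logarithmic derivative is $\tan\alpha/\Psi(\alpha)$. The function $g=\cos\beta$ decreases from $1$ to $0$, and for some $c\in(0,1]$,
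\begin{equation}\label{eq:g}
-xg'(x)=\Psi(\beta(x))\,g(x),\qquad c\min(x,1)\le\beta(x)\le x .
\end{equation}
Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. For $0<\mu<1$ set
\[
f(\ell,t)=\mu\int_0^\ell\chi(x)\,g(Rx)\dd x,\qquad R=R_0e^{\Lambda t}.
\]
The constants $R_0\ge4/\delta$ and $\Lambda>0$ will not depend on $\mu$ or $\omega$. Primes on $f$ denote derivatives in $\ell$. The function $f$ is concave in $\ell$, with $0\le f'\le\mu$, and \eqref{eq:g} gives
\begin{align}
-f''&=\Psi(\beta(R\ell))\,\frac{f'}\ell+\mu|\chi'(\ell)|\,g(R\ell),\label{eq:fll}\\
-f_t&=\Lambda\mu\int_0^\ell\chi(x)\,\Psi(\beta(Rx))\,g(Rx)\dd x>0 .\notag
\end{align}
If $\chi'(\ell)\ne0$, then $\ell\ge\delta/2$, and the interval $[\delta/4,\delta/2]$ contributes at least $\frac\delta4\Psi(\beta(1))g(R\ell)$ to the last integral. We can therefore fix $\Lambda=\Lambda(\delta)$ so that
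\begin{equation}\label{eq:ft}
-f_t>2\mu|\chi'(\ell)|\,g(R\ell)\qquad\text{for all }\ell>0 .
\end{equation}

Next we fix $R_0$ so that $d\ge f(\ell,0)/\mu$ on $\gamma(0)$. Let $M_0$ be the maximum of $|k|$ on $\gamma(0)$. If $\ell\le c/M_0$ and $R_0\ge M_0/c$, project the chord on the tangent at one of its ends and use \eqref{eq:g} to get
\[
d\ge\int_0^\ell\cos(M_0x)\dd x\ge\int_0^\ell g(R_0x)\dd x .
\]
On the pairs with $\ell\ge c/M_0$, the distance $d$ has a positive lower bound, whereas $f/\mu\le\int_0^\delta g(R_0x)\dd x\to0$ as $R_0\to\infty$. So any large $R_0$ will do.

\medskip\noindent
\emph{Step 2: the maximum principle.}
Fix $t_*<T^\omega$ with $\cL^\omega(t_*)>2\delta$. We claim that
\[
Z:=d-f(\ell,t)>0
\]
for all pairs of distinct parameters and all $t\le t_*$. This holds at $t=0$. It also holds near the diagonal, because $f\le\mu\ell$ and, for fixed $\omega$, $d/\ell\to1$ as $\ell\to0$ uniformly on $[0,t_*]$.

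If the claim fails, there is thus a first time $t>0$ at which $Z$ vanishes at a pair of distinct parameters. At this pair $d=f>0$, the function $Z$ has a spatial minimum, and $\partial_tZ\le0$. Since $f'=0$ for $\ell\ge\delta$, the function $Z$ is smooth there even if the two arcs have equal length.

Let $s_1$ and $s_2=s_1+\ell$ be the arc-length coordinates of the two points, and use the indices $1,2$ for quantities evaluated at them. Let $e$ be the unit vector from the first point to the second. The first-order conditions read
\[
\langle e,\bT_1\rangle=\langle e,\bT_2\rangle=f'=:\cos\alpha,
\qquad \beta(R\ell)\le\alpha\le\pi/2 ,
\]
where the bounds on $\alpha$ come from $0\le f'\le g(R\ell)$. By \eqref{eq:reg},
\[
\partial_td=\langle e,\,b_2^2k_2\bN_2-b_1^2k_1\bN_1\rangle .
\]
The second derivative of $Z$ in the direction $(\pm b_1,b_2)$ of the $(s_1,s_2)$-plane is non-negative. This says that
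\begin{equation}\label{eq:second}
\partial_td\ge(b_2\mp b_1)^2f''-\frac1d\,\langle e^\perp,\,b_2\bT_2\mp b_1\bT_1\rangle^2 .
\end{equation}

Suppose first that $\bT_1=\bT_2$. Then $b_1=b_2$, and the upper sign gives $\partial_td\ge0$. Since $\partial_t\ell\le0$, we get $\partial_tZ=\partial_td-f'\partial_t\ell-f_t>0$, a contradiction.

Otherwise the two tangent angles are $\theta+\alpha$ and $\theta-\alpha$, in some order, where $\theta$ is the angle of $e$. Between $s_1$ and $s_2$ the tangent sweeps at least one of the two arcs of the unit circle joining these directions. The integral of $b$ over the shorter arc is $J=\int_{\theta-\alpha}^{\theta+\alpha}b$. Over the longer arc it is at least $\int_0^\pi b\ge J$. By \eqref{eq:var} and Cauchy--Schwarz,
\[
-\partial_t\ell=\int_{s_1}^{s_2}b^2k^2\dd s\ge\frac{J^2}\ell .
\]
Take the lower sign in \eqref{eq:second}. Then use \eqref{eq:fll}, \eqref{eq:ft}, the bound $(b_1+b_2)^2\le2$ and the monotonicity of $\Psi$:
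\begin{align*}
\partial_tZ&\ge(b_1+b_2)^2f''-(b_2-b_1)^2\frac{\sin^2\alpha}d+\frac{f'}\ell J^2-f_t\\
&>\frac{f'}\ell\Big[J^2-(b_1+b_2)^2\Psi(\alpha)\Big]-(b_2-b_1)^2\frac{\sin^2\alpha}d .
\end{align*}
If $\alpha=\pi/2$, the last line is zero, since $f'=0$ and $b_1=b_2$ by periodicity. If $\alpha<\pi/2$, concavity gives $d=f\ge\ell\cos\alpha$. Hence $\sin^2\alpha/d\le(f'/\ell)\tan^2\alpha$, and the last line is non-negative by Lemma \ref{lem:angle}. In both cases $\partial_tZ>0$, and this contradiction proves the claim.

\medskip\noindent
\emph{Step 3: conclusion.}
The curve is embedded up to time $t_*$. So $t_*\le2\Area(\cD)/\pi$ by \eqref{eq:var}, and $R$ is bounded in terms of $\delta$ and $\gamma(0)$. Let $\mu\to1$ in the claim. We obtain $d\ge g(R\delta)\min(\ell,\delta/2)$, which bounds $d/\ell$ from below because $\ell$ is at most the length of $\gamma(0)$. Since $g(x)\ge1-x^2/2$, we also obtain $d\ge\ell-R^2\ell^3/6$ for $\ell\le\delta/2$. Comparing with the Taylor expansion $d=\ell-k^2\ell^3/24+o(\ell^3)$ yields $|k|\le2R$. \qed

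\begin{proof}[Proof of Lemma \ref{lem:angle}]
We first deduce from \eqref{eq:b} that
\begin{equation}\label{eq:ratio}
|b_+-b_-|\tan\alpha\le\tfrac{2\sqrt2}3\,J .
\end{equation}
Suppose $\tan\alpha\le6$. Since $\tan\alpha/\alpha$ increases and $\arctan6>1.4$, we have $\tan\alpha\le6\alpha/1.4$. Also $|b_+-b_-|\le0.21$ and $J\ge\alpha$. The left side of \eqref{eq:ratio} is then at most $0.9J$, which suffices.

Suppose $\tan\alpha>6$. Then $\pi-2\alpha\le2\cot\alpha<1/3$. By periodicity,
\[
|b_+-b_-|\le\frac{\pi-2\alpha}{\sqrt2}\le\sqrt2\cot\alpha,\qquad
J\ge1.76-\frac{\pi-2\alpha}{\sqrt2}>\frac32 ,
\]
and \eqref{eq:ratio} follows again.

Now set
\[
Q=\frac{J^2-(b_+-b_-)^2\tan^2\alpha}{(b_++b_-)^2\,\alpha^2}.
\]
By \eqref{eq:ratio} and $J\ge\alpha$, we always have $Q\ge1/18$. For $\alpha\le1$, the Lipschitz bound gives $J=(b_++b_-)\alpha+O(\alpha^2)$ and $(b_+-b_-)\tan\alpha=O(\alpha^2)$. Thus $Q\ge1-C\alpha$ there, with $C$ an absolute constant. Together these bounds give $Q\ge1/(1+m\sin\alpha)$ for a large absolute $m$. The lemma follows because $\alpha\ge\sin\alpha$.
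\end{proof}

\section{Scaling limit of the droplet: proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Monotonicity and the limit set}

Let $A_t$ be the set of ``$-$'' sites at time $L^2t$. All the processes below are built from the same Poisson clocks and coins. The update rule is monotone, so induction over the updates gives the following comparison between two processes $A'$ and $A$. Let $W$ be a finite set of sites and suppose that $A'_{t_1}\cap W\subset A_{t_1}$. Suppose also that, during $[t_1,t_2)$, every site of $A'_t\setminus W$ adjacent to $W$ belongs to $A_t$. Then $A'_t\cap W\subset A_t$ during $[t_1,t_2]$. This remains true if additional sites are removed from $A'$ along the way.

Call a deterministic set $E\subset\R^2\times[0,\infty)$ \emph{negative} if
\[
\lim_{L\to\infty}\mathbb P\big(z\in A_t\text{ for all }(z,t)\in E\text{ with }z\in(\Z/L)^2\big)=1 .
\]
Define \emph{positive} sets in the same way, with $z\notin A_t$. Let $\cF$ be the set of points that have no negative neighborhood in $\R^2\times[0,\infty)$. It is closed and deterministic. A finite union of negative sets is negative, so
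\begin{equation}\label{eq:cover}
\text{every compact set disjoint from $\cF$ has a negative neighborhood.}
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}

We need three local results. The first is the classical hydrodynamic limit for monotone interfaces. It is stated in the \emph{diagonal coordinates} $x=(z_1-z_2)/\sqrt2$, $y=(z_1+z_2)/\sqrt2$, and $B$ denotes a standard Brownian motion.

\begin{proposition}\label{prop:heat}
Let $h_0:\R\to\R$ be $1$-Lipschitz, and let $h(x,t)=\E\,h_0(x+B_{t/2})$ be the corresponding solution of $h_t=\frac14h_{xx}$. Suppose that $A_0$ consists of the sites in $\{y<h_0(x)\}$. Then compact subsets of $\{y<h(x,t)\}$ are negative, and compact subsets of $\{y>h(x,t)\}$ are positive.
\end{proposition}

The other two hold for any sequence of initial configurations. The next one says that the middle of a flat side starts with zero speed. Its rectangles are parallel to the lattice axes.

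\begin{proposition}\label{prop:flat}
Let $r>0$, and let $\tau>0$ be small enough, depending only on $r$. If $(z+[-3r,3r]^2)\times\{t\}$ is negative, then so is
\[
\big(z+[-r/2,r/2]\times[-3r+\tau^2,\,3r-\tau^2]\big)\times[t,t+\tau].
\]
\end{proposition}

Let $(z_0,t_0)\in\cF$ with $t_0>0$, and let $(U_t)$ be regular near $(z_0,t_0)$ with $z_0\in\partial U_{t_0}$. We say that $(U_t)$ \emph{touches} $\cF$ at $(z_0,t_0)$ if, near that point, $\cF$ contains no $(z,t)$ with $t\le t_0$ and $z\in U_t$.

\begin{proposition}\label{prop:touch}
If $(U_t)$ touches $\cF$ at a point, then its inward velocity, tangent angle and curvature at that point satisfy $V\le a(\theta)k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}, given Propositions \ref{prop:heat}--\ref{prop:touch}]
Let $\gamma$ be any solution of \eqref{eq:flow} on $[0,T)$ starting from $\partial\cD$. Fix $t_*<T$, and let $M>0$ bound the curvature up to time $t_*$. Let $\rho(z,t)$ be the signed distance from $z$ to $\gamma(t)$, positive inside. In a tubular neighborhood of the curves, of width uniform on $[0,t_*]$, the usual formulas
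\[
\nabla\rho=\bN,\qquad \partial_t\rho=-a(\theta)k,\qquad
\nabla^2\rho=-\frac{k}{1-\rho k}\,\bT\otimes\bT
\]
hold, with $\bN,\bT,\theta,k$ evaluated at the nearest point of $\gamma(t)$. In particular these derivatives are continuous.

\smallskip\noindent
\emph{Lower bound.} Put $\eps(t)=\eps_0e^{2M^2t}$ and $U_t=\{\rho(\cdot,t)>\eps(t)\}$. Take $\eps_0>0$ so small that, up to time $t_*$, the boundary $\partial U_t$ lies in the tubular neighborhood and $\eps M\le1/2$. Suppose that $\cF$ meets $\{\rho\ge\eps(t),\ t\le t_*\}$. The intersection is compact, so it has an earliest time $t_0$. Let $(z_0,t_0)$ be any of its points at that time.

If $t_0=0$, a square centered at $z_0$ is negative at time $0$. If $t_0>0$ and $z_0\in U_{t_0}$, then by \eqref{eq:cover} a fixed square centered at $z_0$ is negative at each time slightly before $t_0$. In either case Proposition \ref{prop:flat} gives $(z_0,t_0)$ a negative neighborhood, which is impossible. Hence $t_0>0$, no point of $U_{t_0}\times\{t_0\}$ lies in $\cF$, and $(U_t)$ touches $\cF$ at $(z_0,t_0)$. Proposition \ref{prop:touch} yields
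\[
a(\theta)k+2M^2\eps\le\frac{a(\theta)k}{1-\eps k},
\qquad\text{so that}\qquad
2M^2\le\frac{a(\theta)k^2}{1-\eps k}\le M^2 .
\]
This is a contradiction. Letting $\eps_0\to0$, we conclude that every compact subset of $\{\rho>0,\ t\le t_*\}$ is negative.

\smallskip\noindent
\emph{Upper bound.} An axis-parallel rectangle that contains $A_t$ at some time contains it forever, since an outside site has at most one neighbor inside. In particular $A_t\subset[-1,1]^2$ for all $t$. Now exchange the two spin values and replace $\rho$ by $-\rho$. The new set $\cF$ lies in $[-1,1]^2\times[0,\infty)$, so the intersection considered above is again compact. The same argument shows that every compact subset of $\{\rho<0,\ t\le t_*\}$ is positive.

Apply the two bounds to the sets where $\rho\ge\eta/2$ and where $\rho\le-\eta/2$, within $[-1,1]^2\times[0,t_*]$. It follows that \eqref{eq:main} holds w.h.p.\ on $[0,t_*]$, for every $\eta>0$ and every $t_*<T$.

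A disk at a fixed time cannot be both negative and positive. So if two solutions start from $\partial\cD$, the interior of one never meets the exterior of the other, and they coincide. This proves the uniqueness in Theorem \ref{th:flow}.

\smallskip\noindent
\emph{Extinction.} Choose $r>0$ with $3r\le\eta$ and $64r^2\le\eta$, and put $S=X+[-r,r]^2$. Choose $t_*<T$ such that $\cD_t\subset X+[-r/2,r/2]^2$ for all $t\ge t_*$. By the upper bound, w.h.p.\ $A_{t_*}\subset S$, and then $A_t\subset S$ for all $t\ge t_*$. For such $t$ the set $\cD_t^{(-\eta)}$ is empty, and $\cD_t$ is a non-empty subset of $S$, whose diameter is less than $\eta$. This proves \eqref{eq:main} for $t\ge t_*$.

In diagonal coordinates centered at $X$, we have $S\subset\{y<2r-|x|\}$ and $S\subset\{y>-2r\}$. Start a second process at time $t_*$ with ``$-$'' spins on the first of these sets. By monotonicity it contains $A_t$ from then on, w.h.p. For $h_0=2r-|x|$,
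\[
h(x,64r^2)\le2r-\E|B_{32r^2}|=2r-8r/\sqrt\pi<-2r .
\]
By Proposition \ref{prop:heat}, w.h.p.\ the second process has no ``$-$'' spin in $S$ at time $t_*+64r^2<T+\eta$. So $A_t$ is empty at that time and ever after.
\end{proof}

\subsection{Proof of Proposition \ref{prop:heat}}

We use unscaled time and the coordinates $(i,j)=\sqrt2L\,(x,y)$. Sites are then pairs of integers of equal parity, and the neighbors of $(i,j)$ are the four sites $(i\pm1,j\pm1)$. Since $h_0$ is $1$-Lipschitz, the initial ``$-$'' set has the form $\{j<H(i)\}$, where $H(i)-i$ is odd and $|H(i+1)-H(i)|=1$.

The dynamics preserves this form. Each local maximum of $H$ decreases by $2$ at rate $1/2$, each local minimum increases by $2$ at rate $1/2$, and nothing else moves. The drift of $H_t(i)$ is therefore
\[
\tfrac12\big(H_t(i+1)+H_t(i-1)-2H_t(i)\big).
\]
Let $p_t$ be the transition kernel of the rate-one simple random walk on $\Z$. Fix a macroscopic point $(\bar x,\bar t)$, and put $i=\lfloor\sqrt2L\bar x\rfloor$ and $t=L^2\bar t$. Then
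\[
N_s=\sum_{i'}p_{t-s}(i,i')H_s(i'),\qquad 0\le s\le t,
\]
is a martingale. Column $i'$ produces jumps of size $2p_{t-s}(i,i')$ at rate at most $1/2$, so
\[
\E(N_t-N_0)^2\le2\int_0^t\sum_{i'}p_s(i,i')^2\dd s=2\int_0^tp_{2s}(0,0)\dd s=O(L).
\]
By Doob's inequality, $\sup_s|N_s-N_0|/L\to0$ in probability. The central limit theorem and the Lipschitz bound on $h_0$ give $N_0/(\sqrt2L)\to h(\bar x,\bar t)$. Since $H_s$ is $1$-Lipschitz, we also have $|H_s(i')-N_s|\le|i'-i|+\sqrt{t-s}$. Hence, for every $\eps>0$, w.h.p.
\[
\Big|\frac{H_s(i')}{\sqrt2L}-h(\bar x,\bar t)\Big|\le2\eps
\qquad\text{whenever }|i'-i|\le\eps L\text{ and }0\le t-s\le\eps^2L^2 .
\]
Finitely many such windows cover any compact macroscopic region, and $h$ is uniformly continuous. The rescaled height therefore converges to $h$ in probability, uniformly on compact sets. \qed

\subsection{Proof of Proposition \ref{prop:flat}}

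We use lattice units and unscaled time, counted from the moment at which the square is negative. Put the origin at a site nearest to $z$ and let $n=\lfloor rL\rfloor-1$. W.h.p.\ all spins of $[-3n,3n]^2$ are initially ``$-$''.

\medskip\noindent
\emph{Step 1: a stack of rows on a frozen floor.}
Run the dynamics in $[-2n,2n]\times[1,3n]$, starting from all ``$-$''. Freeze the spins to ``$-$'' on the floor $[-2n,2n]\times\{0\}$, and to ``$+$'' at all other outside sites. In addition, \emph{delete} a row, by turning all of it to ``$+$'', as soon as it contains a ``$+$'' spin with abscissa in $[-n,n]$.

At all times the surviving rows are the lowest ones, say $1,\dots,j_*$. The ``$-$'' spins of row $j\le j_*$ form an interval $[-2n+u_j^-,\,2n-u_j^+]$, where
\[
0\le u_1^\pm\le u_2^\pm\le\dots\le u_{j_*}^\pm\le n .
\]
Indeed, only corners can flip in such a configuration. To describe the moves, fix a sign and group the surviving rows into blocks on which $u_j^\pm$ has a common value $u$. The top row of a block moves to $u+1$ at rate $1/2$. If $u>0$, its bottom row moves to $u-1$ at rate $1/2$. A row is deleted when it reaches $n+1$, and only row $j_*$ can do so. For a deleted row we keep the values $u_j^\pm$ reached at deletion.

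Set
\[
\lambda=\frac1{L\sqrt\tau},\qquad
\psi(u)=\cosh\big(\lambda(u+\tfrac12)\big),\qquad
\Phi=\sum_{j=1}^{3n}\big(\psi(u_j^+)+\psi(u_j^-)\big).
\]
Because $\psi(-1)=\psi(0)$, every block, including one with $u=0$, contributes
\[
\tfrac12\big(\psi(u+1)+\psi(u-1)-2\psi(u)\big)=(\cosh\lambda-1)\psi(u)\le\lambda^2\psi(u)
\]
to the drift of $\Phi$, for large $L$. Each block contains at least one row, so the drift is at most $\lambda^2\Phi$.

Hence $e^{-\lambda^2t}\Phi_t-\Phi_0$ is bounded above by its martingale part. For fixed $r$ and $\tau$, this martingale has jumps of size $O(1/L)$ at total rate $O(L)$. Its variance at time $L^2\tau=\lambda^{-2}$ is therefore $O(L)$. Since $\Phi_0\sim6rL$ and $6e<17$, w.h.p.\ $\Phi_{L^2\tau}\le17rL$.

Each deleted row contributes at least $\psi(n+1)$ to $\Phi$, and $\psi(n+1)\to\cosh(r/\sqrt\tau)$. So w.h.p.\ the number of rows deleted by time $L^2\tau$ is at most
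\begin{equation}\label{eq:deleted}
\frac{18\,rL}{\cosh(r/\sqrt\tau)}\le\frac{\tau^2L}2 ,
\end{equation}
provided $\tau$ is small. We also require $\tau^2\le r$.

\medskip\noindent
\emph{Step 2: four stacks protect each other's floors.}
Run this process together with its three rotations by multiples of $\pi/2$, all with the clocks and coins of the true dynamics. Their floors form the cross
\[
C=\big([-2n,2n]\times\{0\}\big)\cup\big(\{0\}\times[-2n,2n]\big).
\]
Let $\zeta$ be the first time at which a spin of $C$ becomes ``$+$'' in the true dynamics. By monotonicity, before $\zeta$ the true ``$-$'' set contains all four stacks.

Suppose that \eqref{eq:deleted} bounds the number of deleted rows in all four of them, as it does w.h.p. Then at every time $t\le L^2\tau$ with $t<\zeta$, the true spins are ``$-$'' on
\[
[-n,n]\times\big[-3n+\tau^2L/2,\ 3n-\tau^2L/2\big]
\]
and on its rotation by $\pi/2$. For large $L$ these two rectangles contain every neighbor of every site of $C$. A ``$-$'' spin with four ``$-$'' neighbors cannot flip, so $\zeta>L^2\tau$. The displayed rectangle thus stays ``$-$'' up to time $L^2\tau$, which proves the proposition. \qed

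\subsection{Proof of Proposition \ref{prop:touch}}

Take the touching point as the origin of space and time. For $U_t=\{y<\phi(x,t)\}$, the desired inequality $V\le a(\theta)k$ reads
\begin{align}
\phi_t&\ge\tfrac14\phi_{xx}&&\text{in diagonal coordinates, if }|\phi_x|\le1,\label{eq:diag}\\
\phi_t&\ge\frac{\phi_{xx}}{2(1+|\phi_x|)^2}&&\text{in coordinates parallel to the lattice axes.}\label{eq:axis}
\end{align}
Both the dynamics and $a$ are invariant under the symmetries of the lattice.

\medskip\noindent
\emph{Step 1: away from the poles.}
Assume that the tangent is not parallel to an axis. After a lattice symmetry, $U_t=\{y<\phi(x,t)\}$ in diagonal coordinates, with $p=\phi_x(0,0)\in(-1,1)$. Suppose that \eqref{eq:diag} fails at the origin, and choose $q$ with $4\phi_t(0,0)<q<\phi_{xx}(0,0)$. The function
\[
h(x,t)=px+\frac q{\nu^2}\big(1-e^{-\nu^2t/4}\cos\nu x\big)
\]
solves $h_t=\frac14h_{xx}$. Fix $\nu$ so large that $|h_x|\le1$ for $t\ge-\nu^{-2}$. Since $h=px+qx^2/2+qt/4+o(x^2+|t|)$, there is $c>0$ such that
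\begin{equation}\label{eq:gap}
\phi-h\ge c\,(x^2+|t|)\qquad\text{near the origin, for }t\le0 .
\end{equation}

For small $r>0$, let $W=[-r,r]\times[-2r,2r]$ and $\eps=cr^2/3$. Consider the compact set
\[
E=\{y\le h+2\eps\}\cap\Big(\big(W\times\{-r^2\}\big)\cup\big(\partial W\times[-r^2,0]\big)\Big).
\]
It lies in $\{y<\phi\}$. Where $t=-r^2$ or $|x|=r$, this follows from \eqref{eq:gap}. Where $y=\pm2r$, it follows from $|h|+2\eps<2r$ and $|\phi|<2r$. Thus $E$ misses $\cF$, and by \eqref{eq:cover} it has a negative neighborhood. For some $\xi>0$, this neighborhood contains all the points with $y\le h+2\eps$ and $-r^2\le t\le\xi$ that are within distance $\xi$ of $\partial W$.

Start a process $A'$ at time $-r^2$ from the sites in $\{y<h(x,-r^2)+\eps\}$. W.h.p.\ it is initially contained in $A$ on $W$. By Proposition \ref{prop:heat}, w.h.p.\ its sites near $\partial W$ satisfy $y\le h+2\eps$ up to time $\xi$, so they also belong to $A$. Monotonicity gives, w.h.p.,
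\[
A'_t\cap W\subset A_t\qquad\text{for }-r^2\le t\le\xi .
\]
The origin lies strictly below the graph of $h+\eps$. By Proposition \ref{prop:heat} it has a neighborhood that is negative for $A'$, and hence one that is negative for $A$. This contradicts the fact that the origin belongs to $\cF$.

\medskip\noindent
\emph{Step 2: at a pole.}
After a lattice symmetry, $U_t=\{y<\phi(x,t)\}$ in coordinates parallel to the axes, with $\phi_x(0,0)=0$. Suppose that \eqref{eq:axis} fails at the origin. Choose $v$ and $q\ne0$ with
\[
\phi_t(0,0)<v<q/2<\phi_{xx}(0,0)/2 .
\]
For small $r$, the origin is the unique minimizer of $y-qx^2/2-vt$ on the compact set $\cF_0=\cF\cap([-r,r]^2\times[-r,0])$. This follows from Taylor's formula, since $y\ge\phi$ on $\cF_0$.

We replace the parabola $qx^2/2$ by
\[
w(x)=\begin{cases}
\frac q2x^2+\eps|x|&\text{if }q>0,\\[2pt]
\frac q2(|x|-\delta)_+^2-\eps|x|&\text{if }q<0.
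\end{cases}
\]
Let $P_1=(x_1,y_1,t_1)$ minimize $y-w(x)-vt$ on $\cF_0$. All such minimizers tend to the origin as $\delta,\eps\to0$. We claim that $\delta,\eps>0$ can be chosen arbitrarily small so that, for some $p$ with $0<|p|\le|qx_1|+\eps$,
\begin{equation}\label{eq:support}
w(x)\ge w(x_1)+p(x-x_1)+\tfrac q2(x-x_1)^2\qquad\text{near }x_1 .
\end{equation}
Granting this, the domains
\[
\big\{y<y_1+p(x-x_1)+\tfrac q2(x-x_1)^2+v(t-t_1)\big\}
\]
touch $\cF$ at $P_1$, which is not a pole for them. Step 1 and \eqref{eq:axis} give $v\ge q/(2(1+|p|)^2)$. Since $p$ is arbitrarily small, this contradicts $v<q/2$.

It remains to prove the claim. If $x_1\ne0$, take $p=w'(x_1)$. This is non-zero, and \eqref{eq:support} holds because $w-qx^2/2$ is convex on each side of $0$. If $x_1=0$ and $q>0$, take $p=\eps$. So we only have to rule out $x_1=0$ when $q<0$. In that case $v<0$ as well.

Fix a small $\delta>0$ and first take $\eps=0$. Suppose that some minimizer $P_1$ has $x_1=0$. Since $w$ vanishes on $[-\delta,\delta]$, the set $\cF$ has no point near $P_1$ with
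\[
t\le t_1\qquad\text{and}\qquad y<y_1+|v|(t_1-t).
\]
Consider an axis-parallel square, of small fixed size, whose top side has midpoint $(0,y_1+|v|\tau/4)$. For all small $\tau$ it is negative at time $t_1-\tau/2$, by \eqref{eq:cover}. By Proposition \ref{prop:flat}, the middle of its top side recedes by at most $\tau^2$ up to time $t_1+\tau/2$. When $\tau^2<|v|\tau/4$, this gives $P_1$ a negative neighborhood, which is impossible.

Thus, for $\eps=0$, the minimum over the compact set $\cF_0\cap\{x=0\}$ is strictly larger than the minimum over $\cF_0$. The same is then true for all small $\eps>0$, so that $x_1\ne0$. This proves the claim and the proposition. \qed

\end{document}
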